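\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\db}{\bar\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sch}{\mathcal S}
\newcommand{\bt}{\mathbf t}
\newcommand{\ep}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Global supercritical solutions]{Global solutions of the Novikov--Veselov equation with supercritical potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The zero-energy Novikov--Veselov equation is studied for smooth, rapidly decreasing data whose Schr\"odinger operator has negative spectrum. Music, Perry and Siltanen conjectured that such data always blow up in finite time. The conjecture is disproved by a radial, compactly supported potential. This potential has the same scattering transform as a potential of conductivity type and as a compactly supported potential that does blow up. Global Schwartz solutions are also constructed with arbitrarily many negative eigenvalues, and with supremum norm comparable to the reciprocal of any given positive Schwartz function of time.
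\end{abstract}
\maketitle

\section{Introduction}

We investigate the lifespan of rapidly decreasing solutions of the Novikov--Veselov (NV) equation at zero energy,
\begin{equation}\label{NV}
q_t+(\partial^3+\db^3)q=\tfrac34\bigl(\partial(qw)+\db(q\bar w)\bigr),\qquad \db w=\partial q,\qquad \lim_{|z|\to\infty}w=0 .
\end{equation}
Here $z=x+iy$ and $\partial=\frac12(\partial_x-i\partial_y)$. We will give what appear to be the first global solutions in the Schwartz class for which $-\Delta+q$ has negative spectrum. Let us fix the terminology.

\begin{definition}
A \emph{Schwartz solution} on an interval $I$ is a real-valued $q\in C^\infty(I;\Sch(\R^2))$ satisfying \eqref{NV}. A real potential is \emph{supercritical} if the quadratic form of $-\Delta+q$ takes a negative value on $C_0^\infty(\R^2)$. It is \emph{of conductivity type} if $q=\Delta\psi/\psi$ for a smooth $\psi>0$ equal to $1$ outside a compact set.
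\end{definition}

An $L^2$ energy estimate shows that a Schwartz solution is determined by its value at one time; see \cite{An} for the local theory.

Equation \eqref{NV} is linearized by a scattering transform. For $k\in\C\setminus\{0\}$, a complex geometric optics (CGO) solution is a solution of $(-\Delta+q)\psi=0$ with $e^{-ikz}\psi\to1$ as $|z|\to\infty$. The \emph{exceptional set} $\mathcal E$ consists of the $k\ne0$ for which there is not exactly one such solution. It is bounded, and off $\mathcal E$ one has
\begin{equation}\label{dbar}
\db_k\psi=\frac{\bt(k)}{4\pi\bar k}\,\bar\psi,\qquad \bt(k)=\int e^{i\bar k\bar z}q(z)\psi(z,k)\,dz .
\end{equation}
If $q$ is of conductivity type, then $\mathcal E$ is empty and $e^{-ikz}\psi-1$, as a function of $k$, lies in $L^r\cap L^\infty$ for some $r<\infty$. In that class the \emph{scattering transform} $\bt$ determines $q$. All these facts are proved by Nachman \cite{Na}.

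Music, Perry and Siltanen \cite{MPS} showed that small negative radial perturbations of radial conductivity-type potentials have a circle of exceptional points. They conjectured a dichotomy for \eqref{NV}: (a) critical and slightly subcritical data give global solutions, and (b) all other data blow up in finite time. Global existence is now known whenever $-\Delta+q\ge0$, through work of Perry \cite{Pe}, Music and Perry \cite{MP}, and Nachman, Perry and Tataru \cite{NPT}. What remains of (b) is the assertion that supercritical data blow up. Our first result shows that this fails in the class of potentials considered in \cite{MPS}, and that $\bt$ does not decide the matter.

\begin{theorem}\label{thm:A}
There are real potentials $q_0,q_1,q_2\in C_0^\infty(\R^2)$ with empty exceptional sets and with the same scattering transform, such that:
\begin{enumerate}
\item $q_0$ is radial and of conductivity type, and its Schwartz solution is global and bounded.
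\item $q_1$ is radial and supercritical. Its Schwartz solution exists for all $t\in\R$, and
\[C^{-1}(1+|t|)^{2/3}\le\|q(t)\|_\infty\le C(1+|t|)^{2/3}.\]
\item $q_2$ is supercritical, and its Schwartz solution satisfies $\|q(t)\|_\infty\to\infty$ as $t\uparrow T$ for some $T\in(0,\infty)$.
\end{enumerate}
\end{theorem}

In the Schwartz class the size of the solution can be prescribed as a function of time.

\begin{theorem}\label{thm:B}
Let $m_*\in\Sch(\R)$ be real-valued, and let $I$ be a component of $\{m_*>0\}$. There is a Schwartz solution on $I$, supercritical at each time, with
\[\frac{1}{C\,m_*(t)}\le\|q(t)\|_\infty\le\frac{C}{m_*(t)},\qquad t\in I .\]
\end{theorem}

Taking $m_*>0$ gives global solutions that grow faster than any given continuous function. Taking $m_*$ with a zero at $T$ gives finite-time blow-up at rates such as $(T-t)^{-j}$, $j\in\mathbb N$, or $e^{1/(T-t)}$. Finally, a large number of negative eigenvalues does not force finite-time blow-up either.

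\begin{theorem}\label{thm:C}
Let $n\ge1$ and $n\not\equiv2\pmod 3$. There are distinct $\zeta_1,\dots,\zeta_n\in\C$ and a Schwartz solution on $\R$ with the following property. For large $|t|$ there are points $Z_j(t)=\zeta_jt^{1/3}+O(1)$ and scales $\lambda_j(t)>0$, decaying faster than every power of $|t|$, such that
\[\lambda_j^2\,q(Z_j+\lambda_jy,t)\longrightarrow-\frac{8}{(1+|y|^2)^2}\qquad(t\to\pm\infty)\]
locally uniformly in $y$. In particular, $-\Delta+q(t)$ has at least $n$ negative eigenvalues for large $|t|$.
\end{theorem}

The closest earlier results concern rational potentials. Taimanov and Tsarev \cite{TT1} applied two Moutard transformations to $q=0$ and obtained solutions $-2\Delta\log P$, with $P$ a polynomial, that blow up in finite time. In \cite{TT2} they computed the CGO solutions and found $\bt=0$. Following Chang \cite{Ch}, Kazeykina and Mu\~noz \cite{KM} studied global rational solutions, including the stationary lump $-8(1+|z|^2)^{-2}$ and solutions that blow up in infinite time. Thus (b), and the injectivity of $q\mapsto\bt$, were already known to fail for potentials with algebraic tails. The global examples just mentioned are kept regular by a positive constant in $P$, as in $P=1+|z|^2$, and the same constant produces the tail. For rapidly decreasing potentials this constant is not available.

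We now outline the proofs. We apply the double Moutard transformation to a small dispersing solution $q^\flat$, using a solution $\omega\sim z^n$ of $(-\Delta+q^\flat)\omega=0$. When $\bt$ vanishes to order $2n+2$ at $k=0$, the transformation can be normalized so that $P-|\omega|^2$ is a Schwartz function. Then $q^\flat-2\Delta\log P$ is a Schwartz solution as long as $P>0$. At the zeros of $\omega$ the value of $P$ comes entirely from the radiation $q^\flat$, and it tends to zero as $|t|\to\infty$. The main task is to choose the radiation so that this small quantity keeps its sign for all time.

The algebraic tools are classical. They are the $\db$-dressing argument (see \cite{Gr,CMM}) and a bilinear identity of the kind introduced in \cite{DJKM}. We prove the forms that we need.

The paper is organized as follows. In \S\ref{s:pre} we estimate some multilinear integrals. In \S\ref{s:dress} we construct $P$ and the associated solutions. Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C} are proved in \S\ref{s:A}, \S\ref{s:B} and \S\ref{s:C}, and \S\ref{s:disc} discusses their scope. An appendix constructs a weight used in \S\ref{s:C}.

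\section{Preliminaries}\label{s:pre}

We write $\jb x=(1+|x|^2)^{1/2}$. Without a subscript, $\partial$ and $\db$ act in $z$. Set
\[S=kz+k^3t,\qquad \theta=\theta(k;z,t)=S+\bar S,\qquad \phi(k)=k^3+\bar k^3,\]
\[\mathcal Cv(k)=\frac1\pi\int\frac{v(k')}{k-k'}\,dk',\qquad N(v)=\sup_k\frac1\pi\int\frac{|v(k')|}{|k-k'|}\,dk'.\]
Iterating maps of the form $h\mapsto\mathcal C(v\bar h)$ leads to the \emph{chains}
\[J(v_0,\dots,v_d)=\frac1{\pi^{d}}\int\frac{v_0(k_0)\,\overline{v_1(k_1)}\,v_2(k_2)\cdots}{(\bar k_0-\bar k_1)(k_1-k_2)(\bar k_2-\bar k_3)\cdots}\,dk_0\cdots dk_d ,\]
in which the conjugations alternate. They satisfy $|J|\le\|v_0\|_{L^1}\prod_{j\ge1}N(v_j)$. A chain is \emph{odd} or \emph{even} according to its number $d+1$ of entries.

\begin{lemma}\label{l:chain}
Let $v,v',b\in\Sch(\C)$ with $N(b)\le\frac12$. Let $J_{\rm odd}$ and $J_{\rm even}$ be the sums of the odd and of the even chains
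\[J(ve^{-i\theta},be^{-i\theta},\dots,be^{-i\theta},v'e^{-i\theta}),\qquad d\ge1 .\]
Then $J_{\rm odd}$ and $\db J_{\rm even}$ belong to $C^\infty(\R;\Sch)$, and all derivatives of $J_{\rm even}$ are bounded. Moreover $J_{\rm odd}(\cdot,0)\in\Sch$ depends continuously on $v,v',b$. If these are $O(\ep)$ in every Schwartz seminorm, then it is $O(\ep^3)$ in every Schwartz seminorm.
\end{lemma}

\begin{proof}
A derivative in $z$, $\bar z$ or $t$ produces $d+1$ chains, in each of which one entry is multiplied by a monomial. In an odd chain, the operator $\sum_j\partial_{k_j}$ annihilates the denominators and multiplies the $z$-dependent exponential by $-iz$. After integration by parts, multiplication by $z$ therefore also produces $d+1$ chains with one modified entry. The same holds for $\bar z$. After $p$ such operations the total is at most $C_p(d+1)^p2^{-d}$, locally uniformly in $t$. This gives the statements about $J_{\rm odd}$ and the bounds on $J_{\rm even}$.

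In an even chain, $\db$ multiplies the integrand by
\[-i\bigl[(\bar k_0-\bar k_1)+(\bar k_2-\bar k_3)+\cdots\bigr].\]
Each bracket cancels a denominator and leaves the product of an odd chain and the conjugate of an odd chain. Hence $\db J_{\rm even}$ is a product of two functions in $C^\infty(\R;\Sch)$.
\end{proof}

\begin{lemma}\label{l:osc}
For some Schwartz seminorm $\|\cdot\|$ and all $v\in\Sch(\C)$,
\[\Bigl|\int ve^{-it\phi}dk\Bigr|+\bigl\|\mathcal C(k^2ve^{-it\phi})\bigr\|_\infty\lesssim\jb t^{-2/3}\|v\| .\]
\end{lemma}

\begin{proof}
Assume $|t|\ge1$ and $\|v\|=1$. Cut off smoothly at $|k|\sim|t|^{-1/3}$. The inner part contributes $O(|t|^{-2/3})$ to both terms. On the outer part use $\db_ke^{-it\phi}=-3it\bar k^2e^{-it\phi}$. In the first term, integration by parts gives $|t|^{-1}\int_{|k|\gtrsim|t|^{-1/3}}|k|^{-3}dk\lesssim|t|^{-2/3}$. In the second, write
\[\mathcal C(u\,\db_ke^{-it\phi})=ue^{-it\phi}-\mathcal C(e^{-it\phi}\,\db_ku),\]
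where $u$ is the outer part of $k^2v/(-3it\bar k^2)$. Then $|u|\lesssim|t|^{-1}$ and $|\db_ku|\lesssim|t|^{-2/3}\jb k^{-3}$.
\end{proof}

\section{CGO solutions with a pole and the Moutard transformation}\label{s:dress}

Fix $n\ge1$. For $h$ smooth near $k=0$, put $\{h\}=(-i\partial_k)^nh(0)$. The polynomial $f(z,t)=\{e^{iS}\}$ satisfies $f_t=-\partial^3f$ and $f(z,0)=z^n$. Set
\[F(k)=\sum_{j=0}^n\Bigl(\frac ik\Bigr)^j\partial^jf,\qquad F_+=F-f,\qquad M(z,t)=\sum_{j=0}^n|\partial^jf| .\]
Since $\partial F=ik(f-F)$, the $z$- and $t$-derivatives of $e^{iS}F$ are regular at $k=0$. Hence the principal part of $e^{iS}F_+$ at $k=0$ is $n!(i/k)^n$ for all $(z,t)$.

Our scattering data will be $\bt=4\pi|k|^{2n+2}\gamma$, where
\begin{equation}\label{adm}
\gamma\in\Sch(\C),\qquad\overline{\gamma(k)}=\gamma(-k),\qquad\|\gamma\|_*:=\sup_k\jb k^{2n+10}|\gamma(k)|\ \text{ is small}.
\end{equation}
The required smallness depends only on $n$. Put $b=k|k|^{2n}\gamma$ and $Th=\mathcal C(be^{-i\theta}\bar h)$. The operator $T$ has norm $O(\|\gamma\|_*)$ on $L^\infty$, and it also acts on $F_+$ because $b\bar F_+\in\Sch$. Define
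\[\mu_1=\sum_{\ell\ge0}T^{2\ell}1,\qquad\mu_2=T\mu_1,\qquad\xi_1=\sum_{\ell\ge0}T^{2\ell}F_+,\qquad\xi_2=T\xi_1 .\]
With $\mu=\mu_1+\mu_2$, the function $\psi=e^{iS}\mu$ solves
\begin{equation}\label{vekua}
\db_k\psi=b\,\bar\psi ,
\end{equation}
an equation in which $z$ and $t$ do not appear. As $k\to\infty$ we have $\mu\sim1+a_1/k+a_2/k^2+\cdots$. This expansion and those of $\mu_j,\xi_j$ may be differentiated in $(z,t)$.

Expanding the Cauchy kernel at $k=0$ and using $\{k^je^{iS}\}=(-i\partial)^jf$, we find
\[\Lambda(h):=\{e^{iS}Th\}=-\frac1\pi\int|k|^{2n}\gamma\,e^{-i\theta}F(-k)\overline{h(k)}\,dk\]
for each of the functions $h$ above. We set
\[\omega_1=f+\Lambda(\mu_2),\qquad\omega_2=\Lambda(\mu_1),\qquad\omega=\omega_1+\omega_2=\{\psi\},\qquad q^\flat=4i\db a_1,\]
\begin{equation}\label{P}
\Pi=-2\Re\Lambda(\xi_1),\qquad P=|\omega_1|^2-|\omega_2|^2+\Pi .
\end{equation}
The functions $\omega_2$ and $\Lambda(\xi_1)$ are series of odd chains, with coefficients $\partial^jf$ and $\partial^jf\,\overline{\partial^lf}$ respectively. The function $\omega_1-f$ is a series of even chains with coefficients $\partial^jf$, and $\pi a_1$ is a series of chains of both kinds. By Lemma \ref{l:chain},
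\begin{equation}\label{schw}
q^\flat,\quad\db\omega,\quad P-|\omega|^2\ \in\ C^\infty(\R;\Sch).
\end{equation}
Write $\psi_0=\psi|_{k=0}$. Uniformly in $(z,t)$, and together with all $z$-derivatives of order at most three,
\begin{equation}\label{unif}
\psi_0-1,\ q^\flat=O(\|\gamma\|_*),\qquad\omega_1-f,\ \omega_2=O(\|\gamma\|_*M),\qquad\Pi=O(\|\gamma\|_*M^2).
\end{equation}
On $e^{-i\theta}$ we have $k=i\partial$ and $\bar k=i\db$. The part of $\Pi$ that is linear in $\gamma$ is therefore $Q[g]$, where
\begin{equation}\label{lin}
\begin{gathered}
g(z,t)=(-1)^n\frac2\pi\int\gamma e^{-i\theta}dk,\\
Q[g]=\Re\sum_{j=0}^n\sum_{l=1}^n(-1)^{j+l}\,\partial^jf\,\overline{\partial^lf}\;\partial^{n-j}\db^{\,n-l}g .
\end{gathered}
\end{equation}

Next we identify $P$ with a Moutard potential. For fixed $(z,t)$, let $V$ be the real vector space of solutions $X$ of \eqref{vekua} on $\C\setminus\{0\}$ with two properties:
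\begin{itemize}
\item $X=c(X)\,n!(i/k)^n+X^{\rm reg}$, where $c(X)\in\C$ and $X^{\rm reg}$ is smooth on $\C$;
\item $e^{-iS}X$ has an asymptotic expansion at infinity in decreasing integer powers of $k$.
\end{itemize}
Write $X_0=X^{\rm reg}(0)$ and $\{X\}=\{X^{\rm reg}\}$. If $c(X)=0$ and $e^{-iS}X\to0$, then $e^{-iS}X$ is a bounded fixed point of $T$ by Liouville's theorem, so $X=0$.

\begin{lemma}\label{l:bil}
Let $X,X'\in V$, and let $[X,X']$ be the constant term in the expansion of $X(k)X'(-k)$ at infinity. Then
\[\Im[X,X']=\Im\bigl(X_0X_0'+c(X)\{X'\}+c(X')\{X\}\bigr).\]
\end{lemma}

\begin{proof}
The exponentials cancel in the product because $S$ is odd in $k$. By \eqref{vekua} and \eqref{adm},
\[\db_k\frac{X(k)X'(-k)}k=2|k|^{2n}\Re\bigl(\gamma(k)\overline{X(k)}X'(-k)\bigr),\]
which is real. By Stokes' theorem, the imaginary part of the mean of $X(k)X'(-k)$ over $|k|=r$ is independent of $r$. As $r\to\infty$ the mean tends to $[X,X']$. Since $\db_kX^{\rm reg}=O(|k|^{n+1})$, the Taylor polynomial of degree $n$ of $X^{\rm reg}$ is holomorphic, and likewise for $X'$. So as $r\to0$ the mean tends to the bracket on the right.
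\end{proof}

For $\lambda\in\C$ put $\alpha=\Re(\lambda\omega)$ and
\begin{equation}\label{X}
X^\lambda=e^{iS}\bigl(i\alpha(\mu_1-\mu_2)+i\lambda\xi_1-i\bar\lambda\xi_2\bigr).
\end{equation}
Then $X^\lambda\in V$ and $c(X^\lambda)=i\lambda$.

\begin{lemma}\label{l:X}
We have $\psi_0>0$, $X^\lambda_0\in\R$, $\{X^\lambda\}=\frac i2\bar\lambda P$, and
\[e^{-iS}X^\lambda=i\alpha+(i\alpha a_1-2\partial\alpha)k^{-1}+O(k^{-2}).\]
Furthermore,
\begin{equation}\label{dP}
\partial P=\bar\omega\,\partial\omega-\omega\,\partial\bar\omega .
\end{equation}
\end{lemma}

\begin{proof}
We apply Lemma \ref{l:bil} to four pairs. The pair $(\psi,\psi)$ shows that $\psi_0^2$ is real. Since $\psi_0$ is close to $1$, it is positive. The pair $(X^\lambda,\psi)$ gives $\alpha=\psi_0\Im X_0^\lambda+\alpha$, so $X^\lambda_0$ is real.

The pair $(X^\lambda,X^\lambda)$ gives $\Re(\lambda\{X^\lambda\})=0$ for all $\lambda$. As $\{X^\lambda\}$ is real-linear in $\lambda$, it is a purely imaginary multiple of $\bar\lambda$. By \eqref{X} the coefficient of $\bar\lambda$ is
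\[\tfrac i2\bigl(\bar\omega(\omega_1-\omega_2)-2\Lambda(\xi_1)\bigr).\]
The bracket is thus real, and its real part is $P$.

Let $D=\nu\partial+\bar\nu\db$ with $\nu\in\C$, and let $x_1$ be the coefficient of $k^{-1}$ in $e^{-iS}X^\lambda$. Real derivatives preserve \eqref{vekua}, so $D\psi\in V$. Also $e^{-iS}D\psi=i\nu(k+a_1)+O(k^{-1})$. The pair $(X^\lambda,D\psi)$ gives
\[\Im\bigl(\nu(-\alpha a_1-ix_1)\bigr)=D\alpha=\Im(2i\nu\,\partial\alpha).\]
Since $\nu$ is arbitrary, $x_1=i\alpha a_1-2\partial\alpha$.

Finally let $D'=i\nu\partial-i\bar\nu\db$, and consider $DX^\lambda-(\alpha D'\psi-\psi D'\alpha)$. This element of $V$ has no pole, because $c(X^\lambda)$ is constant. After multiplication by $e^{-iS}$ it tends to $i\nu(x_1-i\alpha a_1+2\partial\alpha)=0$. Hence it vanishes. Taking $\lambda=1$ and applying $\{\cdot\}$, we get
\[DP=2(\Re\omega\,D'\Im\omega-\Im\omega\,D'\Re\omega),\]
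which is \eqref{dP}.
\end{proof}

\begin{proposition}\label{p:sol}
The function $q^\flat$ is a Schwartz solution on $\R$, and $\Delta\psi=q^\flat\psi$. On any time interval on which $P>0$ for all $z$, the function
\[q=q^\flat-2\Delta\log P\]
is a Schwartz solution. The function
\begin{equation}\label{psit}
\tilde\psi=e^{iS}\Bigl(\mu+\frac2P(\bar\omega\xi_1+\omega\xi_2)\Bigr)
\end{equation}
satisfies \eqref{vekua} and $\Delta\tilde\psi=q\tilde\psi$ for $k\ne0$.
\end{proposition}

\begin{proof}
Let $W=\{X\in V:X_0\in\R,\ \{X\}=0\}$. By \eqref{X},
\[\tilde\psi=\psi+\frac2P\bigl(\Re\omega\;X^{-i}-\Im\omega\;X^{1}\bigr).\]
Lemma \ref{l:X} shows that $\tilde\psi\in W$, and that $e^{-iS}\tilde\psi\sim1+\tilde a_1/k+\tilde a_2/k^2+\cdots$ with $\tilde a_1=a_1+2i\partial\log P$.

We claim that if $X\in W$ and $e^{-iS}X\to\kappa$, then $\kappa$ is real and $X=\kappa\tilde\psi$. Lemma \ref{l:bil} for $(X,\tilde\psi)$ gives $\Im\kappa=0$, so after subtracting $\kappa\tilde\psi$ we may assume $\kappa=0$. The pair $(X,X^\lambda)$ then gives $P\Re(c(X)\bar\lambda)=0$ for all $\lambda$. Thus $c(X)=0$, and $X=0$.

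The conditions that define $W$ at $k=0$ do not involve $(z,t)$. So real differential operators in $(z,t)$ map $\tilde\psi$ into $W$. Since $e^{-iS}\Delta\tilde\psi\to4i\db\tilde a_1=q$, the claim shows that $q$ is real and $\Delta\tilde\psi=q\tilde\psi$. The terms of order $k^{-1}$ in this equation give
\begin{equation}\label{a2}
\db\bigl(\tilde a_2-i\partial\tilde a_1-\tfrac12\tilde a_1^2\bigr)=0 .
\end{equation}
Put $w=4i\partial\tilde a_1$, so that $\db w=\partial q$, and let $A=-\partial^3-\db^3+\frac34(w\partial+\bar w\db)$. Then
\[e^{-iS}(\partial_t-A)\tilde\psi\longrightarrow\kappa:=-3\partial\bigl(\tilde a_2-i\partial\tilde a_1-\tfrac12\tilde a_1^2\bigr).\]
Hence $\tilde\psi_t=A\tilde\psi+\kappa\tilde\psi$ with $\kappa$ real. By \eqref{a2}, $\kappa$ is also holomorphic in $z$, so it depends only on $t$. Differentiating $\Delta\tilde\psi=q\tilde\psi$ in $t$ now yields
\[\bigl(q_t+(\partial^3+\db^3)q-\tfrac34\partial(qw)-\tfrac34\db(q\bar w)\bigr)\tilde\psi=0 ,\]
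and $\tilde\psi\ne0$ for large $k$. The same argument applies to $\psi$ and $q^\flat$, with $W$ replaced by $\{X\in V:c(X)=0,\ X_0\in\R\}$.

It remains to check the decay. The function $4i\partial a_1$ is bounded and has $\db$-derivative $\partial q^\flat\in\Sch$, so it has a limit at infinity. The limit is zero because $a_1$ is bounded. By \eqref{unif}, $|\omega|\ge|z|^n/2$ for large $|z|$, locally uniformly in $t$. By \eqref{schw}, both $\log P-\log|\omega|^2$ and $\Delta\log|\omega|^2=8\Re\partial(\db\omega/\omega)$ decrease rapidly with all derivatives. Thus $q\in C^\infty(I;\Sch)$ on the interval $I$ in question, and $w=4i\partial a_1-8\partial^2\log P\to0$.
\end{proof}

The next lemma describes $q$ near a zero of $\omega$. Write $\mathcal J=|\partial\omega|^2-|\db\omega|^2$.

\begin{lemma}\label{l:bubble}
Suppose that $P(\cdot,t)>0$, that $\omega(Z,t)=0$, and that $\mathcal J\ge cM^2$ at $(Z,t)$. Let $\lambda^2=P/\mathcal J$ at this point. For $|y|\le R$ and $\lambda$ small in terms of $R$ and $c$,
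\[\lambda^2q(Z+\lambda y,t)=-8(1+|y|^2)^{-2}+O_{R,c}(\lambda).\]
\end{lemma}

\begin{proof}
By \eqref{dP}, at $Z$ we have $\partial P=\partial^2P=0$ and $\partial\db P=\mathcal J$. By \eqref{unif}, the third derivatives of $P$ are $O(M(Z,t)^2)$ within unit distance of $Z$. Hence $P(Z+\lambda y)/P(Z)=1+|y|^2+O(\lambda)$ in $C^2(\{|y|\le R\})$. Also $q^\flat$ is bounded.
\end{proof}

The limiting potential has negative integral, so it is supercritical. For small $\lambda$, the form of $-\Delta+q$ is therefore negative on some test function supported within $O(\lambda)$ of $Z$.

For $n=1$, positivity of $P$ reduces to positivity of one function of time.

\begin{lemma}\label{l:one}
Let $n=1$. Then $\omega(\cdot,t)$ has exactly one zero $Z(t)$. The function $m(t)=P(Z(t),t)$ is continuous, and $m(t)=g(0,t)+O(\|\gamma\|_*^2)$. If $m(t)>0$, then $P(\cdot,t)>0$, the potential $q(\cdot,t)$ is supercritical, and $\|q(t)\|_\infty\asymp1/m(t)$. If $\gamma$ is invariant under rotation by $2\pi/3$, then $Z=0$ and $m(t)=\Pi(0,t)$.
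\end{lemma}

\begin{proof}
Let $\ep=\|\gamma\|_*$ and $U=\omega/\psi_0=z-i\psi_0^{-1}\partial_k\mu|_{k=0}$. Then $U-z=O(\ep)$ in $C^2$, uniformly in $(z,t)$. So $U$ has a unique zero $Z=O(\ep)$, which depends continuously on $t$. Put $r=|z-Z|$. By \eqref{dP},
\[\partial P=\psi_0^2(\bar U\partial U-U\partial\bar U)=\overline{z-Z}+O(\ep r),\qquad|\nabla^2P|\lesssim1+r .\]
Hence $P=m+(1+O(\ep))r^2$. At $Z$ we have $\omega_1=-\omega_2$, so $m=\Pi(Z,t)$. By \eqref{lin}, this equals $g(0,t)+O(\ep^2)$; in particular $m=O(\ep)$.

If $m>0$, these bounds give $|q|\lesssim1/m$. Also $q(Z)=q^\flat(Z)-8\mathcal J/m$ with $\mathcal J=1+O(\ep)$. Supercriticality follows from Lemma \ref{l:bubble}, since $\lambda^2=O(\ep)$.

In the symmetric case, $\theta$ is invariant under $(z,k)\mapsto(\iota z,k/\iota)$ for $\iota^3=1$. Hence $\omega(\iota z,t)=\iota\omega(z,t)$, and $Z=0$.
\end{proof}

\section{Compactly supported potentials}\label{s:A}

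In this section $n=1$. Write $e_k=e^{i(kz+\bar k\bar z)}$ and $\hat h(k)=\pi^{-2}\int e_kh\,dz$, so that $h=\int\hat h\,e_{-k}\,dk$. We first choose a solution of the linearized equation.

\begin{lemma}\label{l:G}
There are a real radial $G_*\in C_0^\infty(\R^2)$, a point $a\in\C$ and a time $t_1>0$ such that $G(z,t)=\int\hat G_*e^{-i\theta}dk$ satisfies
\[C^{-1}\jb t^{-2/3}\le G(0,t)\le C\jb t^{-2/3},\qquad G(a,0)>0>G(a,t_1).\]
\end{lemma}

\begin{proof}
By Lemma \ref{l:osc}, the upper bound always holds and the other conditions are open in $\Sch$. It suffices to verify them for $\hat G_*=e^{-|k|^2}$.

Substituting $K=k^3$ gives
\[G(0,t)=\frac13\int|K|^{-4/3}e^{-|K|^{2/3}}e^{-2it\Re K}\,dK .\]
By Bernstein's theorem, $e^{-u^{1/3}}=\int_0^\infty e^{-ru}d\nu(r)$ for a probability measure $\nu$. Also $u^{-2/3}=\Gamma(\frac23)^{-1}\int_0^\infty s^{-1/3}e^{-su}ds$. Taking $u=|K|^2$ and integrating the Gaussians, we get
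\[G(0,t)=\frac{\pi}{3\Gamma(\frac23)}\int_0^\infty\!\!\int_0^\infty\frac{s^{-1/3}}{r+s}\,e^{-t^2/(r+s)}\,ds\,d\nu(r).\]
Restricting to bounded $r$ and to $\jb t^2\le s\le2\jb t^2$ gives the lower bound.

Next, $G(z,0)=\pi e^{-|z|^2}>0$. The integrals $\int G\,dz>0$ and $\int|z|^2G\,dz$ are constant in time, because $\phi$ vanishes to third order at $0$. By Lemma \ref{l:osc}, $G\to0$ locally uniformly as $t\to\infty$. If $G$ were nonnegative for all $t>0$, this would contradict Chebyshev's inequality.
\end{proof}

\begin{lemma}\label{l:q0}
For small $\ep>0$ there is a radial potential $q_0$ of conductivity type whose scattering transform is $4\pi|k|^4\gamma$. Here $\gamma$ is real and radial, and $\gamma=-\frac\pi2\ep\hat G_*+O(\ep^3)$ in every Schwartz seminorm.
\end{lemma}

\begin{proof}
Fix a real radial $h_0\in C_0^\infty$ with $\int h_0\ne0$. For small real $\eta$ put
\[h=-\tfrac\ep8\Delta G_*+\eta h_0,\qquad q_0=e^{-h}\Delta e^h,\qquad u=\db h .\]
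We use the standard reduction to a Dirac system \cite{KT,Pe}. Solve
\[\db m_1=um_2,\qquad(\partial+ik)m_2=\bar um_1,\qquad(m_1,m_2)\to(1,0)\ \text{ as }|z|\to\infty\]
by a Neumann series. Since $q_0=4(\partial u+|u|^2)$ and $\partial u$ is real, $e^{ikz}(m_1+m_2)$ is the CGO solution. The system gives
\[\tfrac14e_kq_0(m_1+m_2)=\partial(e_kum_2)+(\db-i\bar k)(e_k\bar um_1),\]
and hence $\bt=-4i\bar k\int e_k\bar um_1\,dz$.

The last integral is the conjugate of the sum of all odd chains $J(ue_{-k},\dots,ue_{-k})$, taken in the variable $z$. By Lemma \ref{l:chain} with $z$ and $k$ interchanged,
\[\bt=-4\pi^2|k|^2\hat h+O\bigl((\ep+|\eta|)^3\bigr)\quad\text{in }\Sch,\]
and $\bt$ depends continuously on $\eta$. Moreover $\bt(0)=0$, and $\bt$ is real and radial \cite[Appendix A]{MPS}.

Division by $|k|^2$ is continuous on radial Schwartz functions that vanish at $0$. So $\bt/|k|^2\in\Sch$, and its value at $0$ is $-4\pi^2\eta\hat h_0(0)+O((\ep+|\eta|)^3)$. By the intermediate value theorem, this value is zero for some $\eta=O(\ep^3)$. Divide by $|k|^2$ once more and use $\hat h=\frac\ep2|k|^2\hat G_*+\eta\hat h_0$.
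\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Apply \S\ref{s:dress} to the function $\gamma$ of Lemma \ref{l:q0}. By Nachman's results recalled around \eqref{dbar}, the normalized CGO solution of $q_0$ solves $\mu=1+T\mu$ at $t=0$. It therefore coincides with the function $\mu$ of \S\ref{s:dress}, and $q^\flat(\cdot,0)=q_0$. Proposition \ref{p:sol} and \eqref{unif} give (1).

\emph{The global solution.} By \eqref{lin}, Lemma \ref{l:q0} and Lemma \ref{l:osc},
\[g(0,t)=\ep G(0,t)+O(\ep^3\jb t^{-2/3}).\]
At $z=0$ we have $F=F_+=i/k$ and $TF_+=-i\,\mathcal C(k^2\gamma e^{-it\phi})$. Lemma \ref{l:osc} gives $\|TF_+\|_\infty\lesssim\ep\jb t^{-2/3}$, so $\|\xi_1-F_+\|_\infty\lesssim\ep^2\jb t^{-2/3}$. By Lemma \ref{l:one},
\[m(t)=g(0,t)-2\Re\Lambda(\xi_1-F_+)=\ep G(0,t)+O(\ep^3\jb t^{-2/3})\asymp\ep\jb t^{-2/3}\]
for small $\ep$. Thus $q$ is global, supercritical, and has the growth stated in (2). Let $q_1=q(\cdot,0)$. It is radial, because at $t=0$ the construction commutes with all rotations.

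\emph{The solution that blows up.} Now apply \S\ref{s:dress} to $\gamma e^{-i(ka+\bar k\bar a)}$. This replaces $q_0$ by $q_0(\cdot+a)$. By Lemma \ref{l:one}, the new function $m$ equals $\ep G(a,t)+O(\ep^2)$. For small $\ep$ it is positive at $t=0$ and negative at $t_1$. Let $T$ be its first positive zero. The solution $q$ exists on $[0,T)$, and $\|q(t)\|_\infty\to\infty$ as $t\uparrow T$. Let $q_2=q(\cdot-a,0)$.

The remaining steps take place at $t=0$ and apply to both constructions.

\emph{Compact support.} Outside a disc containing the support of $q^\flat$, the function $\omega=\{\psi\}$ is harmonic. There $\db\omega$ is antiholomorphic and, by \eqref{schw}, rapidly decreasing. So it vanishes. By \eqref{dP}, $\partial(P-|\omega|^2)=-2\omega\,\partial\bar\omega=0$ outside the disc, and \eqref{schw} gives $P=|\omega|^2$ there. Hence $\Delta\log P=0$ outside the disc.

\emph{Scattering data.} For fixed $k\ne0$, the functions $\xi_1,\xi_2$ are bounded in $z$ and $|\omega|/P=O(|z|^{-1})$. So \eqref{psit} is a CGO solution for $q$, and it depends smoothly on $k\ne0$.

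Let $G_k$ be Faddeev's Green's function. It is real and satisfies $\partial_kG_k(z)=-e^{ikz}/(4\pi k)$. Let $d(k)$ be the regularized determinant $\det_2$ of $v\mapsto v+G_k*(qv)$ on $L^2$ of a disc containing $\operatorname{supp}q$. This is a smooth real function on $\C\setminus\{0\}$ with zero set $\mathcal E$. The $k$-derivative of the operator has rank one, so where $d\ne0$,
\[\partial_k\log|d|=-\frac1{4\pi k}\int q\,(e^{-ikz}\tilde\psi-1)\,dz .\]
The right side is locally bounded on $\C\setminus\{0\}$. Therefore the nonempty open set $\{d\ne0\}$ is also closed in $\C\setminus\{0\}$, and $\mathcal E$ is empty.

Finally, $\tilde\psi$ satisfies both \eqref{dbar} and \eqref{vekua}. So the scattering transform of $q$ is $4\pi\bar kb$, which is that of $q^\flat$. Undoing the translation in the second construction, we see that $q_0,q_1,q_2$ have the same scattering transform.
\end{proof}

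\section{Prescribed rates}\label{s:B}

We keep $n=1$. By Proposition \ref{p:sol} and Lemma \ref{l:one}, Theorem \ref{thm:B} follows if we find $\gamma$ satisfying \eqref{adm} with $m(t)=\ep m_*(t)$ for all $t$.

Write $K=k^3=\tau+i\sigma$. Fix a real even $\beta\in C_0^\infty(\{1<|\sigma|<2\})$ with $\int\beta=1$. For $u\in\Sch(\R)$ with $\overline{u(\tau)}=u(-\tau)$, take
\[\gamma(k)=3|k|^4\rho(k^3),\qquad\rho(K)=-\tfrac\pi2u(\tau)\beta(\sigma).\]
This $\gamma$ is a Schwartz function, vanishes near $0$, has the symmetry in \eqref{adm}, and is invariant under rotation by $2\pi/3$.

At $z=0$ we have $\theta=2t\tau$. By the rotation symmetry, $\xi_1=(i/k)\eta_1(K)$ and $\xi_2=-ik\,\eta_2(K)$. The functions $\eta_1,\eta_2$ are holomorphic near $0$ and bounded, with $\eta_1(0)=1$ and $\eta_2(\infty)=0$. The equations $\db_k\xi_1=be^{-i\theta}\bar\xi_2$ and $\db_k\xi_2=be^{-i\theta}\bar\xi_1$ become
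\[\eta_1=1+K\,\mathcal C\bigl(|K|^{4/3}\rho e^{-2it\tau}\bar\eta_2\bigr),\qquad\eta_2=\mathcal C\bigl(K\rho e^{-2it\tau}\bar\eta_1\bigr),\]
with $\mathcal C$ acting in $K$. Also $m(t)=\Pi(0,t)=-\frac2\pi\Re\int\rho e^{-2it\tau}\bar\eta_1\,dK$. For small $u$ we may iterate, and we obtain
\begin{equation}\label{mN}
m(t)=\Re\int(u+\mathcal Nu)(\tau)\,e^{-2it\tau}d\tau ,
\end{equation}
where
\begin{gather*}
\mathcal Nu(\tau)=\sum_{\ell\ge1}\int_{\tau_0-\tau_1+\dots+\tau_{2\ell}=\tau}\kappa_\ell\;u(\tau_0)\overline{u(\tau_1)}\cdots u(\tau_{2\ell})\,d\tau_1\cdots d\tau_{2\ell},\\
\kappa_\ell=4^{-\ell}\int\prod_{j=1}^{\ell}\frac{\bar K_{2j-2}\,|K_{2j-1}|^{4/3}\,K_{2j}}{(\bar K_{2j-2}-\bar K_{2j-1})(K_{2j-1}-K_{2j})}\prod_{j=0}^{2\ell}\beta(\sigma_j)\,d\sigma_j .
\end{gather*}
The next lemma shows that the growing weights in $\kappa_\ell$ can be removed from any one variable.

\begin{lemma}\label{l:kappa}
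Let $\delta=\sum_j\partial_{\tau_j}$. There is $A$ such that, for every $p\ge0$ and every index $i$,
\[|\delta^p\kappa_\ell|\le C_p\,\ell^pA^\ell\prod_{j\ne i}\jb{\tau_j}^3\quad\text{a.e.}\]
\end{lemma}

\begin{proof}
For real $s\ne0$, the operator with kernel $(s\pm i(\sigma-\sigma'))^{-1}$ on $L^2([-2,2])$ has norm $O(\jb s^{-1})$. Indeed, it is the compression of a Fourier multiplier bounded by $2\pi$, and its Hilbert--Schmidt norm is $O(|s|^{-1})$. Viewing $\kappa_\ell$ as a matrix element of a product of such operators and of multiplication operators, we get
\[|\kappa_\ell|\le A^\ell\prod_{j=0}^{2\ell}\jb{\tau_j}^{e_j}\prod_{j=1}^{2\ell}\jb{\tau_{j-1}-\tau_j}^{-1}.\]
Here $e_0=e_{2\ell}=1$, and $e_j\le2$ otherwise. The inequality $\jb{\tau_i}\le2\jb{\tau_i-\tau_{i\pm1}}\jb{\tau_{i\pm1}}$ moves the weight of $\tau_i$ to its neighbors. The operator $\delta$ annihilates the denominators. Since $|K_j|\ge1$, derivatives of the numerators obey the same bounds up to constants.
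\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Define $u_*$ by $m_*(t)=\int u_*e^{-2it\tau}d\tau$, and let
\[\mathcal N^su(\tau)=\tfrac12\bigl(\mathcal Nu(\tau)+\overline{\mathcal Nu(-\tau)}\bigr).\]
By \eqref{mN}, we must solve $u=\ep u_*-\mathcal N^su$. This map preserves the symmetry of $u$. We use the norms $\|u\|_{p,r}=\int\jb\tau^r|u^{(p)}|\,d\tau$, for integers $p,r\ge0$.

Apply Lemma \ref{l:kappa} with $i$ the index of the largest $|\tau_j|$. The $\ell$-th multilinear term of $\mathcal N$ is then bounded by $C^\ell$ in the norm $\|\cdot\|_{0,4}$. For small $\ep$, the Picard iterates starting from $0$ are therefore $O(\ep)$ in this norm and converge in it.

We show that the iterates are $O(\ep)$ in every norm $\|\cdot\|_{p,r}$, by induction on $p$ and, for fixed $p$, on $r$. It suffices to prove that
\begin{equation}\label{tame}
\|\mathcal Nu\|_{p,r}\le C_1\ep^2\|u\|_{p,r}+O_{p,r}(\ep^3)
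\end{equation}
whenever $\|u\|_{0,4}$ and all earlier norms are $O(\ep)$, with $C_1$ independent of $p$ and $r$.

Let $p=0$ and $r>4$. If $|\tau_i|$ is the largest and $|\tau_{i'}|$ the second largest, then
\[\jb\tau^r\le\jb{\tau_i}^r+C_r\ell^r\jb{\tau_i}^{r-1}\jb{\tau_{i'}}.\]
By Lemma \ref{l:kappa}, every factor other than $u(\tau_i)$ carries a weight of order at most $4$. This gives \eqref{tame}.

Let $p\ge1$. Translating all $\tau_j$ by the same amount translates $\tau$ by that amount, so $d/d\tau$ acts on the integrand as $\delta$. If all $p$ derivatives fall on one factor $u(\tau_i)$, use Lemma \ref{l:kappa} with this $i$, together with
\[\jb\tau^r\le\jb{\tau_i}^r+C_r\ell^r\jb{\tau_i}^{r-1}\max_{j\ne i}\jb{\tau_j}^r .\]
The last term is absent if $r=0$. The first term contributes $C_1\ep^2\|u\|_{p,r}$. The second involves only $\|u\|_{p,r-1}$, $\|u\|_{0,r+3}$ and $\|u\|_{0,4}$. All other distributions of the derivatives involve only norms $\|u\|_{p',r'}$ with $p'<p$. In each term, all but at most $p+2$ factors are measured in $\|\cdot\|_{0,4}$. So the sum over $\ell$ converges for $\ep$ below a threshold independent of $p$ and $r$. This proves \eqref{tame}.

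The fixed point $u$ is thus a Schwartz function of size $O(\ep)$ in every seminorm. Hence \eqref{adm} holds for small $\ep$, and $m=\ep m_*$.
\end{proof}

\section{Solutions with many negative eigenvalues}\label{s:C}

Let $n\not\equiv2\pmod3$. The generating function of the polynomials $f_n=f(\cdot,1)$ is $e^{sz-s^3}$, so
\[zf_n=f_{n+1}+3n(n-1)f_{n-2}.\]
For recurrences of this form with positive coefficients, the zeros lie on the star $\{z^3\ge0\}$, the nonzero zeros are simple, and the origin has multiplicity equal to the residue of $n$ modulo $3$ (Ben Romdhane \cite{BR}; see also \cite{DL}). Thus $f_n$ has $n$ simple zeros $\zeta_j$, with $\zeta_j^3$ real. Since $f(sz,s^3t)=s^nf(z,t)$, the zeros of $f(\cdot,t)$ are $\zeta_jt^{1/3}$, with the real cube root.

These zeros stay on three lines through the origin. Along the same lines run the stationary solutions $Y(\Im\iota z)$, $\iota^3=1$, of the linearized equation. We will make $P$ positive by modulating such solutions slowly in time.

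\begin{lemma}\label{l:beam}
There is a real even $Y$, with Fourier transform in $C_0^\infty(\R\setminus\{0\})$, such that $g_0(z)=\sum_{\iota^3=1}Y(\Im\iota z)$ satisfies $Q[g_0]\ge cM^2$ wherever $f(z,t)=0$. Here $c>0$.
\end{lemma}

\begin{proof}
Choose real even $Y_1,Y_2$ with Fourier transforms in $C_0^\infty(\R\setminus\{0\})$, whose Taylor polynomials of degree $2n-2$ at $0$ are $1$ and $y^{2n-2}$. This imposes finitely many independent moment conditions. Put
\[Y(y)=\frac1{\log R}\int_1^RY_1(ry)\frac{dr}r+\eta Y_2(y).\]
Its Taylor polynomial is $1+\eta y^{2n-2}$. The functions $y^pY_1^{(p)}$ with $p\ge1$, and the negative part of $Y_1$, are integrable against $dy/|y|$. Given $\delta>0$, we may therefore choose $R$ large and then $\eta>0$ small so that
\[Y\ge-\delta,\qquad|y^pY^{(p)}(y)|\le\delta\quad(1\le p\le2n-2).\]

Let $Q_Y=Q[Y(\Im\cdot)]$. Since $f(\iota z,t)=\iota^nf(z,t)$, we have $Q[g_0](z,t)=\sum_\iota Q_Y(\iota z,t)$. If $z$ is a zero of $f$, then all three points $\iota z$ are zeros, and at least one of them is real. At a zero, only the terms with $j,l\ge1$ remain in \eqref{lin}. At a real zero they give
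\[Q_Y=(n!)^2+4^{1-n}(2n-2)!\,\eta\,|\partial f|^2 .\]
At a nonreal zero we have $|\Im z|=\frac{\sqrt3}2|z|$ and $|\partial^jf|\lesssim|z|^{n-j}$, so $Q_Y\ge-C\delta$. For small $\delta$ we get $Q[g_0]\gtrsim1+|\partial f|^2$. Finally, $M\lesssim1+|t|^{(n-1)/3}\lesssim1+|\partial f|$ at the zeros, because the $\zeta_j$ are simple.
\end{proof}

Since $|\nabla_zQ[g_0]|\lesssim M^2$, there is $r_0\in(0,1)$ such that $Q[g_0]\gtrsim M^2$ on the tube
\[\mathcal T=\bigl\{(z,t):\min_j|z-\zeta_jt^{1/3}|\le r_0\bigr\}.\]
On $\mathcal T$ we have $\jb z\le C_0\jb t^{1/3}$.

The set $\{\phi=0\}$ consists of the lines $k\in i\iota\R$, and $\nabla\phi\ne0$ away from $0$. Hence there is a real even $\chi\in C_0^\infty(\C\setminus\{0\})$ with $g_0=\int\chi\,\delta_0(\phi)\,e^{-i(kz+\bar k\bar z)}dk$, where $\delta_0$ is the Dirac mass. Equivalently,
\[g_0(z)=\int_\R E(z,s)\,ds,\qquad E(z,s)=\frac1{2\pi}\int\chi\,e^{-i\theta(k;z,s)}dk .\]
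For a real, rapidly decreasing function $h$ on $\R$, we take
\begin{equation}\label{gam}
\gamma(k)=\frac{(-1)^n\ep}4\,\chi(k)\int h(s)e^{is\phi(k)}ds .
\end{equation}
Then $\gamma$ has the symmetry in \eqref{adm}, and $g(z,t)=\ep\int h(s)E(z,t-s)\,ds$. The chains in $\omega_2$ and $\Pi$ become integrals of $\prod_jh(s_j)$ against kernels
\[\mathcal K_\ell=J\bigl(\chi_0e^{-i\theta(\cdot;z,t-s_0)},\dots,\chi_{2\ell}e^{-i\theta(\cdot;z,t-s_{2\ell})}\bigr),\]
where each $\chi_j$ is one of the functions $k^p\bar k^{p'}\chi$ with $0\le p,p'\le n+1$. The derivatives of $E$ that occur in \eqref{lin} are constant multiples of kernels $\mathcal K_0$.

\begin{lemma}\label{l:K}
Let $\sigma=s_0-s_1+\dots+s_{2\ell}$. There are a constant $A$ and a bounded, even, rapidly decreasing function $\Phi$, depending only on $\chi$ and $n$, such that
\[|\mathcal K_\ell|\le A^\ell\,\Phi\Bigl(\frac{t-\sigma}{\jb z}\Bigr)\,\min\Bigl(1,\ \min_j\frac{\jb z}{|t-s_j|}\Bigr)^{1/2}.\]
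\end{lemma}

\begin{proof}
Let $\mathcal V=\sum_j(3k_j^2)^{-1}\partial_{k_j}$. Because the chain is odd, $\mathcal V$ multiplies the time-dependent exponential by $-i(t-\sigma)$. Off the diagonals it annihilates $(\bar k_j-\bar k_{j+1})^{-1}$. It multiplies $(k_j-k_{j+1})^{-1}$ by $(k_j+k_{j+1})/(3k_j^2k_{j+1}^2)$, which is smooth on the support. Since $\mathcal V$ is tangent to the diagonals, they contribute no boundary terms. Each derivative of the $z$-dependent exponential costs a factor $\jb z$. Integrating by parts $p$ times modifies at most $2p$ entries of the chain, so
\[|\mathcal K_\ell|\le C_p(\ell+1)^pA_0^\ell\Bigl\langle\frac{t-\sigma}{\jb z}\Bigr\rangle^{-p}\le C_p'(2A_0)^\ell\Bigl\langle\frac{t-\sigma}{\jb z}\Bigr\rangle^{-p},\]
with $A_0$ independent of $p$.

For a second bound, fix $j$ and integrate out all other variables. On a disc containing $\operatorname{supp}\chi$, the Cauchy transform and its conjugate map $L^2$ to $H^1$. So $\mathcal K_\ell$ or its conjugate has the form
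\[\int\chi_je^{-i\theta(k;z,t-s_j)}u_1u_2\,dk,\qquad\|u_1\|_{H^1}\|u_2\|_{H^1}\lesssim A_1^\ell .\]
One integration by parts gives $|\mathcal K_\ell|\lesssim A_1^\ell\jb z/|t-s_j|$. The geometric mean of the two bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
\emph{Choice of $h$.} For $u\ge1$ let
\[\Psi(u)=u\sup_{1\le r\le C_0u^{1/3}}\int_{|s|\ge u^{1/2}}\Phi(s/r)\,ds .\]
This function is rapidly decreasing. Let $h_1$ be the weight given by Lemma \ref{l:weight} for $\Psi$, and put $h(t)=h_1(t/L)$ with $L\ge4$. We claim that on $\mathcal T$
\begin{equation}\label{slow}
\int|h(t-s)-h(t)|\,\Phi(s/\jb z)\,ds\le CL^{-1/12}h(t),
\end{equation}
with $C$ independent of $L$.

Put $u=L+|t|$. For $|s|\le u^{1/2}$, Lemma \ref{l:weight} gives $|h(t-s)-h(t)|\lesssim|s|u^{-3/4}h(t)$. This range contributes at most $C\jb z^2u^{-3/4}h(t)\lesssim u^{-1/12}h(t)$. The remaining range contributes at most $\Psi(u)/u\lesssim h_1(u)/L\le h(t)/L$. This proves \eqref{slow}.

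By \eqref{slow} and Lemma \ref{l:K}, on $\mathcal T$ we have
\[Q[g]=\ep h(t)\bigl(Q[g_0]+O(L^{-1/12}M^2)\bigr).\]
Fix $L$ so large that $Q[g]\asymp\ep h(t)M^2$ on $\mathcal T$. From now on constants may depend on $L$.

\emph{The nonlinear terms.} Let $I_\ell=\int|\mathcal K_\ell|\prod_jh(s_j)\,ds_j$. By \eqref{slow}, on $\mathcal T$,
\begin{equation}\label{conv}
\int h(\sigma)\,\Phi\Bigl(\frac{t-\sigma}{\jb z}\Bigr)d\sigma\lesssim\jb zh(t),
\end{equation}
and so $I_0\lesssim\jb zh(t)$. We show that $I_\ell\le C^\ell h(t)$ on $\mathcal T$ for $\ell\ge1$. This is clear for $|t|\le1$.

For $|t|\ge1$, consider first the region where $|t-s_j|\le|t|/2$ for all $j$. It contributes at most
\[C^\ell\bigl(|t|h(t/2)\bigr)^{2\ell+1}\le C'^{\,\ell}h(t),\]
because $h(t/2)^2\lesssim h(t)$ and $|t|^3h(t/2)\lesssim1$. Elsewhere Lemma \ref{l:K} gains a factor $(\jb z/|t|)^{1/2}$. The $(2\ell+1)$-fold convolution of $h$ is at most $C^\ell h$. So by \eqref{conv} this region contributes at most
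\[C^\ell\jb z^{3/2}|t|^{-1/2}h(t)\le C'^{\,\ell}h(t).\]

Summing over $\ell$, and using $\jb t^{2/3}h(t)\lesssim1$, we obtain on $\mathcal T$ for small $\ep$
\[|\Pi-Q[g]|\lesssim\ep^3h(t)M^2,\qquad|\omega_2|^2\lesssim\ep^2\jb z^2h(t)^2M^2\lesssim\ep^2h(t)M^2 .\]

\emph{Positivity.} By \eqref{P}, for small $\ep$ we have $P\ge\Pi-|\omega_2|^2\gtrsim\ep h(t)M^2>0$ on $\mathcal T$. Outside $\mathcal T$ we have $|\partial^jf|\le(n/r_0)^j|f|$, so $|f|\gtrsim M$. There \eqref{unif} gives $P=|f|^2+O(\ep M^2)>0$. By Proposition \ref{p:sol}, $q$ is a Schwartz solution on $\R$.

\emph{Concentration.} Let $z_j=\zeta_jt^{1/3}$, with $|t|$ large. On the disc $|z-z_j|\le r_0$ we have $M\asymp|\partial f(z_j,t)|$, and by \eqref{unif},
\[\frac{\omega}{\partial f(z_j,t)}=z-z_j+O(\ep+|t|^{-1/3})\quad\text{in }C^1 .\]
So $\omega$ has a zero $Z_j$ in this disc, at which $\mathcal J\asymp M^2$ and $P=\Pi\asymp\ep h(t)M^2$. Lemma \ref{l:bubble} applies with $\lambda_j^2\asymp\ep h(t)$, which is rapidly decreasing. The $n$ test functions described after that lemma have disjoint supports. Hence $-\Delta+q(t)$ has at least $n$ negative eigenvalues.
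\end{proof}

\section{Discussion}\label{s:disc}

We have shown that negative spectrum does not force finite-time blow-up, even for radial, compactly supported data. We have also shown that $q\mapsto\bt$ is not injective on compactly supported potentials without exceptional points. The information that $\bt$ misses is the pole of the CGO solution at $k=0$.

In particular, $q_1$ has no exceptional points and satisfies $\bt=O(|k|^4)$, yet it is not of conductivity type. The characterization of that class by these two properties, as quoted in \cite{MPS}, therefore needs a further condition on $\psi$ at $k=0$, even within $C_0^\infty$.

Our examples are special. The coefficient $c(\tilde\psi)=2\bar\omega/P$ of the pole is a solution of $(-\Delta+q)\psi=0$ that vanishes at infinity. The theorems thus make no claim about supercritical data without such zero-energy states, or about data with exceptional circles, and they do not classify the global solutions.

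Finally, every global supercritical solution constructed here is unbounded as $|t|\to\infty$. We do not know whether a supercritical Schwartz solution can stay bounded for all time.

\appendix
\section{A slowly varying weight}

\begin{lemma}\label{l:weight}
Let $\Psi\ge0$ be bounded and rapidly decreasing on $[1,\infty)$. There is an even, Lipschitz, rapidly decreasing $h_1:\R\to(0,1]$, decreasing on $[0,\infty)$, such that $h_1\gtrsim\Psi$ on $[1,\infty)$ and
\[|h_1'|\lesssim\jb t^{-3/4}h_1,\qquad h_1*h_1\lesssim h_1,\qquad h_1(t/2)^2\lesssim h_1(t).\]
\end{lemma}

\begin{proof}
Let $B(t)=0$ for $0\le t<1$, and for $t\ge1$ let
\[B(t)=\min\Bigl(t^{1/4},\ \log_+\frac1{(1+t)^2\Psi(t)}\Bigr).\]
Then $B(t)/\log t\to\infty$. So we can choose $T_j\ge2^j$ with $\log(1+t/T_j)\le2^{-j}(1+B(t))$ for all $t\ge0$. Put
\[H(t)=\sum_{j\ge1}\log(1+t/T_j),\qquad h_1(t)=(1+|t|)^{-2}e^{-H(|t|)} .\]
Since $H(t)/\log t\to\infty$, the function $h_1$ decreases rapidly. Since $H\le1+B$, we have $h_1\gtrsim\Psi$.

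The function $H$ is increasing and concave, with $H(0)=0$. Hence $H'(t)\le\min(1,H(t)/t)\lesssim\jb t^{-3/4}$, which gives the first inequality. Concavity also makes $H$ subadditive. This gives the other two inequalities, because the convolution of $(1+|t|)^{-2}$ with itself is $O((1+|t|)^{-2})$.
\end{proof}

\end{document}
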